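# Iterated smash products of $\mathbf A_n^2$-complexes: the complete decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhu and Pan studied the smash product of two indecomposable $\mathbf A_n^2$-complexes. We solve the problem for any number of factors. We classify all indecomposable wedge summands, show that they are determined 2-adically by their integral homology, and compute all multiplicities. We also list the indecomposable products and correct one case of the two-factor theorem.

## 1. Results

### 1.1 Previous work

An $\mathbf A_n^2$-complex ($n\ge3$) is an $(n-1)$-connected finite complex of dimension at most $n+2$. By Chang [2], the indecomposable ones are spheres, primary Moore spaces, and the complexes $C_\eta^{n+2}$, $C_r^{n+2}$, $C^{n+2,s}$, $C_r^{n+2,s}$. The following is known about their smash products.

- Products of two Moore spaces are classical [8].
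- Wu [11] and Selick–Wu [10] decomposed smash powers of two-cell complexes such as $C_\eta$ and the mod 2 Moore space.
- Zhu and Pan [13, Theorem 1.1] treated all products of two factors.
- Zhu, Li and Pan [12] later studied splittings of the smash powers of the particular complex $C_r^{n+2,r}$.

To my knowledge, no complete decomposition was known for general products, or even for the powers of $C_r^{n+2}$. It cannot be obtained by iterating the two-factor theorem. For example, $C_1^5\wedge C_1^5\wedge C_2^5$ turns out to split, although the product of any two of its factors is indecomposable.

The new results are Theorems A, B, D and Corollary C.

### 1.2 Notation

A product with an odd-primary Moore factor is a wedge of Moore spaces, so we exclude such factors. Until §8, "spectrum" means a finite cell module over the 2-complete sphere $S$. Groups of maps are finitely generated over $\mathbb Z_2$ and idempotents split, so the Krull–Schmidt theorem holds. Equivalences are detected by $H=H_*(-;\mathbb F_2)$.

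We compute in the split Grothendieck ring. Thus $+$ is wedge, juxtaposition is smash product, and $1=S$.

For $r,s\in\{0,1,\dots,\infty\}$, with $2^\infty=0$, put
$$E=\operatorname{cone}\big(S^0\xrightarrow{\eta}S^{-1}\big),\qquad A_r=\operatorname{cone}\big(S^{-1}\vee S^0\xrightarrow{(2^r,\eta)}S^{-1}\big),$$
$$B_s=\operatorname{cone}\big(S^0\xrightarrow{\binom{\eta}{2^s}}S^{-1}\vee S^0\big),\qquad P_{r,s}=\operatorname{cone}\Big(S^{-1}\vee S^0\xrightarrow{\left(\begin{smallmatrix}2^r&\eta\\0&2^s\end{smallmatrix}\right)}S^{-1}\vee S^0\Big).$$
Write $P_r=P_{r,r}$. For $1\le r,s<\infty$, the fourth suspensions of these four spectra are $C_\eta^5$, $C_r^5$, $C^{5,s}$, $C_r^{5,s}$. The parameter $0$ gives spheres and the Moore spectra $M_s=S^0\cup_{2^s}e^1$:
$$A_0=S^1,\quad B_0=S^{-1},\quad P_{0,s}=M_s,\quad P_{s,0}=\Sigma^{-1}M_s,\quad P_0=0.$$
The parameter $\infty$ gives
$$A_\infty=B_\infty=1+E,\qquad P_{r,\infty}=1+A_r,\qquad P_{\infty,s}=1+B_s.\tag{1}$$

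The *generators* are $E$ and the nonzero $A_r,B_r,P_{r,s}$ with finite parameters. A *monomial* is a formal product of generators, and we use the same symbol for its spectrum. The problem is to decompose every monomial.

The *level* of a spectrum $X$ is the least $u\le\infty$ with $2^uH_*(X;\mathbb Z)=0$. The level of $P_{r,s}$ is $\max(r,s)$, and the other generators have level $\infty$. The level of a product is the minimum of the levels of its factors. The *level $r$ part* of $X$ is the wedge of its indecomposable summands of level $r$.

For $f\in\mathbb Z[E]$ put $f^F=f(E^2-2)$. Define a basis of $\mathbb Z[E]$ by
$$T_0=1,\qquad T_{2a+1}=E\,T_a^F,\qquad T_{2a+2}=E^2\,T_a^F.$$
The $T_m$ are the indecomposable summands of the powers of $E$ (Lemma 3.1). Let $R_+$ be the set of their nonnegative integer combinations.

### 1.3 The indecomposable summands

A *label* is a triple $(Y,\mathbf n,m)$ as follows:

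- either $Y=S$ and $u=\infty$, or $Y=P_{i,u}$ with $0\le i\le u$ and $1\le u<\infty$;
- $\mathbf n=(n_r)_{0\le r<u}$ is a finitely supported sequence of integers;
- $m\ge0$.

Put $\mathbf A^{\mathbf n}=\prod_r A_r^{n_r}$, where a negative power of $A_r$ means a power of $B_r$.

**Theorem A.**

1. *For each label, $Y\mathbf A^{\mathbf n}T_m$ has exactly one indecomposable summand of level $u$. Call it $\Omega(Y,\mathbf n,m)$.*
2. *Every indecomposable summand of a monomial is some $\Omega(Y,\mathbf n,m)$.*
3. *Different labels give spectra with non-isomorphic graded integral homology.*

Let $f$ be a polynomial in $E$ and the $A_r,B_r$ with $r<u$. Set $B_r=A_r^{-1}$ formally and expand $f$ as $\sum c_{\mathbf n,m}\mathbf A^{\mathbf n}T_m$. Define
$$\Omega_Y(f)=\sum c_{\mathbf n,m}\,\Omega(Y,\mathbf n,m).$$

### 1.4 The multiplicities

Define additive maps $C_j:\mathbb Z[E]\to\mathbb Z[E][z]$ by $C_0(T)=T$ and the following recursion. Here $b\ge0$, $k\in\{1,2\}$ and $z^F=z$.
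$$\begin{aligned}
C_{2b+1}(1)&=E\,C_b(1)^F,\\
C_{2b+2}(1)&=E^2C_b(1)^F+z\,C_{2b}(1),\\
C_{2b+1}(ET^F)&=E^2C_b(T)^F,\\
C_{2b+1}(E^2T^F)&=E\,C_b\big((2+E)T\big)^F,\\
C_{2b+2}(E^kT^F)&=E^k\big(C_{b+1}(T)+C_b(T)\big)^F.
\end{aligned}\tag{2}$$
By induction, $\deg_zC_j\le j/2$. Put $\Theta_0=0$ and
$$\Theta_{n+1}(T)=(1+E)^nT-\Theta_n(T)-\sum_{k=0}^n[z^k]\,C_{n+k}(T),\tag{3}$$
$$\Theta_{a,b}(T)=\Theta_{|a-b|}(T)+ET\sum_{k=0}^{\min(a,b)-1}(1+E)^{|a-b|+2k}.\tag{4}$$

We use two operations on formal polynomials.

- The operation $\delta_r$ replaces every parameter greater than $r$ by $\infty$ and expands using (1).
- The additive operation $\theta_r$ sends $WA_r^aB_r^bT$ to $W\Theta_{a,b}(T)$. Here $T\in\mathbb Z[E]$, and $W$ is a monomial in the $A_k,B_k$ with $k<r$.

To a monomial $X$ of level $u$ we attach a pair $(Y,X')$. If $u=\infty$, take $Y=S$ and $X'=X$, and read $\delta_{u-1}$ as the identity. If $u<\infty$, proceed as follows.

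1. Replace each factor $P_{u,i}$ with $i<u$ by $B_iP_{i,u}$.
2. Replace $M_1^2$ by $A_0P_1$ as often as possible.
3. Let $Y$ be a factor $P_{i,u}$ with $i$ minimal, and let $X'$ be the product of the other factors.

**Theorem B.** *The decomposition of a monomial $X$ of level $u$ into indecomposables is*
$$X=\Omega_Y(\delta_{u-1}X')+\sum_{1\le r<u}\Omega_{P_r}(\theta_r\delta_rX).$$

**Examples.** Let $r\ge1$ and let $\mathbf e_r$ be the $r$-th unit vector. Each $P_rT_m$ is indecomposable (Lemma 3.3), and
$$A_r^n=\Omega(S,n\mathbf e_r,0)+P_r\,\Theta_n(1).$$

| $n$ | $\Theta_n(1)$ | $\dim H\Omega(S,n\mathbf e_r,0)$ |
|---|---|---|
| 2 | $0$ | 9 |
| 3 | $2T_1$ | 11 |
| 4 | $3T_1+2T_2$ | 25 |
| 5 | $8T_1+5T_2+4T_3$ | 35 |
| 6 | $21T_1+13T_2+10T_3+4T_4$ | 65 |

For $1\le r<s<\infty$,
$$P_{r,s}^{\,n}=\sum_k\binom{n-1}{k}\Omega(P_{r,s},k\mathbf e_r,0)+P_r\sum_k\binom nk\Theta_k(1).$$
The example in §1.1 is $A_1^2A_2=\Omega(S,2\mathbf e_1+\mathbf e_2,0)+P_1E$.

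### 1.5 Indecomposable products, and spaces

Since $M_1^2=\Sigma P_1$, we may assume that at most one factor of $X$ is a mod 2 Moore spectrum. Let $k$ be the number of factors $E$. Form a list $L$, with repetitions, containing:

- each factor $A_r$ or $B_r$ with $r\ge1$;
- an entry $A_r$ for each factor $P_{r,s}$ with $1\le r\le s$;
- an entry $B_s$ for each factor $P_{r,s}$ with $r>s\ge1$.

**Corollary C.** *The monomial $X$ is indecomposable if and only if the following all hold.*

1. *$k\le2$.*
2. *There is at most one factor $P_{r,s}$. If there is one, every factor $A_v$ or $B_v$ has $v<\max(r,s)$.*
3. *The indices in $L$ are distinct, except that when $k=0$ the largest may occur twice, on two equal entries.*

In particular, there are indecomposable products of arbitrarily many Chang complexes.

**Theorem D.** *Let $X$ be a smash product of at least two indecomposable $\mathbf A_n^2$-complexes, none an odd-primary Moore space. Then, without localization or suspension, $X$ is homotopy equivalent to a wedge of indecomposable finite complexes whose 2-completed suspension spectra are the summands in Theorem B. Hence Corollary C also holds for these spaces.*

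**A correction.** Theorem 1.1 of [13], in the arXiv version, asserts that $C_r^5\wedge C^{5,s}$ is always indecomposable. This holds only for $r\ne s$. Proposition 2.2 and Theorem D give
$$C_r^5\wedge C^{5,r}\simeq S^8\vee\big(C_\eta^5\wedge C_r^{5,r}\big).$$
As an independent check, the composite $S\to A_r\wedge DA_r\to S$ of coevaluation and evaluation is the Euler characteristic $-1$, so a sphere must split off.

**Sources of the methods.** We adapt projectivity relative to a module, due to Okuyama and developed in [1], and the idea of Maranda's theorem on lattices [7]. We also use minimal tilting complexes [5]. The recursion (2) is analogous to Parker's recursions for Ext groups of $SL_2$ [9].

## 2. Products of two generators

Most equivalences in this section appear in [13]. We give independent proofs, because we also need particular cofibre sequences to split.

Write $\mathsf i$ for the inclusion of a bottom cell and $\mathsf q$ for the projection to a top cell. Suspensions of maps are omitted. Spanier–Whitehead duality gives $DE=E$, $DA_r=B_r$ and $DP_{r,s}=P_{s,r}$. The definitions give cofibre sequences
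$$S^{-1}\xrightarrow{2^r\mathsf i}E\to A_r,\qquad \Sigma^{-1}E\xrightarrow{2^s\mathsf q}S\to B_s,\tag{5}$$
$$\Sigma^{-1}A_r\xrightarrow{2^s\mathsf q}S\xrightarrow{\iota}P_{r,s},\qquad S^{-1}\xrightarrow{2^r\mathsf i}B_s\to P_{r,s},\tag{6}$$
$$\Sigma^{-1}M_r\xrightarrow{\alpha}P_{r,s}\xrightarrow{\beta}M_s\xrightarrow{\mathsf i\eta\mathsf q}M_r\qquad(r,s\ge1),\tag{7}$$
with $\beta\iota=\mathsf i$. The collapse map $(\mathsf p,\mathsf q):A_r\to S^0\vee S^1$ satisfies
$$\eta\mathsf q=2^r\mathsf p.\tag{8}$$
The same relation holds on $P_{r,s}$, by composing with $P_{r,s}\to A_r$.

We use three classical facts: $\mathsf i\eta\mathsf q\ne0$ in $[M_u,M_u]$; $2^u1_{M_u}=0$ for $u\ge2$; and $2\cdot1_{M_1}=\mathsf i\eta\mathsf q$.

In the next two statements, $Y=P_{i,u}$ with $0\le i\le u$ and $1\le u<\infty$.

**Lemma 2.1.** *There is a map $h:Y\to\Sigma Y$ with $2^u1_Y=\eta h$, such that $2^ih=0$ if $Y\ne M_1$ and $2h=0$ if $Y=M_1$. In particular $2^{u+1}1_Y=0$.*

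*Proof.* If $i=0$, take $h=0$ for $u\ge2$ and $h=\mathsf i\mathsf q$ for $u=1$. Assume $i\ge1$, so that $Y$ has cells in dimensions $-1,0,1$.

The unit of connective $K$-theory extends to a map $C\eta=\Sigma E\to ku$, whose fibre is 2-connected at the prime 2. Hence
$$[Y,Y\wedge C\eta]\to[Y,Y\wedge ku]=\operatorname{End}_{ku}(Y\wedge ku)$$
is injective. Since $\pi_1ku=0$, the module $Y\wedge ku$ is $\Sigma^{-1}ku/2^i\vee ku/2^u$. The identity of $ku/2^w$ has order $2^w$, because $\pi_1(ku/2^w)=0$. So $2^u$ kills the inclusion $Y\to Y\wedge C\eta$. This means that $2^u1_Y=\eta h$ for some $h$.

Consider the exact sequence $[Y,M_i]\to[Y,\Sigma Y]\to[Y,\Sigma M_u]$ given by (7). The last group is $H^1(Y;\mathbb Z/2^u)$, generated by $\beta\iota\mathsf q$. Thus $h=\alpha g+c\,\iota\mathsf q$ with $g\in[Y,M_i]$ and $c\in\mathbb Z$.

The kernel of $[Y,M_i]\to H^0(Y;\mathbb Z/2^i)$ is generated by $\mathsf i\eta\mathsf q$. By (8) this equals $2^i\mathsf i\mathsf p=0$. Hence $2^ig=0$. If $i=u$, then also $2^i\mathsf q=0$, and we are done.

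If $i<u$, then $u\ge2$, so
$$0=2^u\beta=\eta\beta h=c\,(\mathsf i\eta\mathsf q)\beta .$$
If $c$ were odd, the nonzero self-map $\mathsf i\eta\mathsf q$ of $M_u$ would factor as $M_u\xrightarrow{\mathsf i\eta\mathsf q}M_i\to M_u$, by (7). This is impossible, because every map $M_i\to M_u$ has even degree on the bottom cell. So $c$ is even, and we may replace $h$ by $\alpha g$. ∎

**Proposition 2.2.**

- **(a)** *$YA_v=YB_v=Y(1+E)$ for $v\ge u$.*
- **(b)** *$YP_{j,v}=Y(1+A_j)$ and $YP_{v,j}=Y(1+B_j)$ for $v>u$ and all $j$.*
- **(c)** *$YP_{j,u}=Y(1+A_j)$ for $i\le j\le u$, unless $(i,j,u)=(0,0,1)$. In that case $M_1^2=A_0P_1$.*
- **(d)** *$B_rP_{r,s}=P_{s,r}+EP_r$ for $0\le r<s$. Also $A_rB_r=1+EP_r$.*

*Proof.* On $E$ we have $\eta\mathsf i=0$ and $\eta\mathsf q=0$. By Lemma 2.1, smashing with $Y$ therefore kills the maps $2^v\mathsf i$ and $2^v\mathsf q$ in (5). This gives (a). Part (b) follows from (6) and $2^v1_Y=0$.

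For (c), the map $2^u\mathsf q$ in (6) satisfies
$$2^u\mathsf q\wedge1_Y=\eta\mathsf q\wedge h=\mathsf p\wedge2^jh=0.\tag{9}$$
In the exceptional case, $M_1^2$ is the cone of $2=\mathsf i\eta\mathsf q$ on $M_1$, which is $\Sigma P_1$ by (7).

Part (d) is trivial for $r=0$. Let $r\ge1$ and $P=P_r$. Call a map $f$ a *$P$-epi* (or *$P$-mono*) if $P\wedge f$ is a split epimorphism (or split monomorphism). Since $DP=P$, we have the following lifting property.

> $(*)$ If $Z$ is a retract of some $P\wedge W$, then maps from $Z$ lift through $P$-epis, and maps to $Z$ extend over $P$-monos.

Take $i=j=u=r$ in (9). It shows that the dual cofibre sequences
$$S\xrightarrow{\iota}P\xrightarrow{\varpi}A_r,\qquad B_r\to P\xrightarrow{\pi}S\tag{10}$$
split after smashing with $P$.

Let $r<s\le\infty$ and $c=2^{s-r}$. Consider the diagram
$$\begin{array}{ccccc}
P_{s,r}&\longrightarrow&S&\xrightarrow{\ \iota\ }&P\\
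\downarrow&&\ \downarrow c&&\downarrow\\
P&\xrightarrow{\ \pi\ }&S&\longrightarrow&P_{r,s}.
\end{array}$$
The right square is a homotopy pushout by (6), and the left square is its dual. Pasting them gives a cofibre sequence $P_{s,r}\to P\vee P\xrightarrow{f}P_{r,s}$.

The map $f$ is the composite of $\pi\vee1$ with the map $S\vee P\to P_{r,s}$. The latter is the cofibre of the $P$-mono $(c,-\iota)$. So both are $P$-epis, and so is $f$. The map $f'=\pi\wedge1:PP_{r,s}\to P_{r,s}$ is also a $P$-epi, with fibre $B_rP_{r,s}$.

By $(*)$, the maps $f$ and $f'$ factor through each other. Computing the fibre of $(f,f')$ in two ways, as in Schanuel's lemma, gives
$$P_{s,r}+PP_{r,s}=B_rP_{r,s}+2P.$$
By (a) and (b), $PP_{r,s}=P(2+E)$. This proves the first formula. For $s=\infty$ it reads $B_r(1+A_r)=1+B_r+EP$, which is the second. ∎

## 3. Bockstein pages and $SL_2$

### 3.1 The pages

Let $(H^{(r)}X,d_r)$ be the $r$-th page of the homology Bockstein spectral sequence, so $H^{(1)}=H$. These pages satisfy the Künneth formula. Moreover, $H^{(r)}X\ne0$ exactly when $X$ has level at least $r$.

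On $HX$ put $g(t)=\sum_k Sq_*^{2k}\,t^k$, using the dual Steenrod squares. Call $X$ *admissible* if $g(t)$ commutes with $d_1$, the induced operator on $H^{(2)}X$ commutes with $d_2$, and so on. The generators are admissible for degree reasons. Admissibility passes to wedges and summands.

For admissible $X$ and $X'$, the Cartan formula and $Sq^{2k+1}=Sq^1Sq^{2k}$ give
$$g_{XX'}(t)=\big(g(t)\otimes g(t)\big)(1+t\,d_1\otimes d_1).\tag{11}$$
The operator $d_1\otimes d_1$ is a chain map and induces zero on $H^{(2)}$. So $XX'$ is admissible, and its operator on every page $r\ge2$ is $g(t)\otimes g(t)$.

Let $\mathcal D$ be the category of finite-dimensional graded $\mathbb F_2$-spaces with an operator $d$ of degree $-1$ and an operator $g(t)=\sum g_kt^k$, where $g_k$ has degree $-2k$. Each $H^{(r)}$ is an additive functor from admissible spectra to $\mathcal D$.

### 3.2 Tilting modules

Let $G$ be the algebraic group $SL_2$ over $\mathbb F_2$. Let $V$ be its natural module, $\nabla(j)=S^jV$, and let $N^F$ denote the Frobenius twist of $N$. A $G$-module is an object of $\mathcal D$: degrees are weights, $d=0$, and $g(t)$ is the weight-lowering root subgroup. We use the following standard facts.

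- **(G1)** A map of $G$-modules that is linear for a Borel subgroup is $G$-linear [6]. So $G$-modules form a full subcategory of $\mathcal D$.
- **(G2)** The tilting modules are the finite sums of summands of the $V^{\otimes k}$, and they are determined by their characters. The indecomposable ones are the $\mathsf T(m)$, of highest weight $m\ge0$, and $\mathsf T(m)$ is a summand of $V^{\otimes m}$. For $k=1,2$ we have $\mathsf T(2a+k)=V^{\otimes k}\otimes\mathsf T(a)^F$ [4], [6, II.E].
- **(G3)** All $G$-maps between tensor powers of $V\cong V^*$ are generated by permutations, evaluation and coevaluation [3].
- **(G4)** The functor $K^b(\mathrm{Tilt}\,G)\to D^b(\mathrm{Rep}\,G)$ is an equivalence. A bounded tilting complex is the sum of a minimal complex and complexes $\mathsf T\xrightarrow{1}\mathsf T$. The minimal complex is determined up to isomorphism by the quasi-isomorphism type [5].

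Here a morphism is *radical* if none of its components between indecomposable summands is invertible. Radical morphisms form an ideal. A complex is *minimal* if its differentials are radical.

The next lemma is a form of the known decomposition of the powers of $C_\eta$ [10, 11].

**Lemma 3.1.** *Homology gives a bijection, preserving sums and products, between equivalence classes of finite wedges of summands of powers of $E$ and isomorphism classes of tilting modules. The spectrum corresponding to $\mathsf T(m)$ has class $T_m$.*

*Proof.* We have $H(E^k)=V^{\otimes k}$. Maps of spectra induce $G$-maps by (G1). Every $G$-map is induced, by (G3) and $DE=E$. So $H$ is full on these spectra, and it detects equivalences. It therefore preserves indecomposability and distinguishes equivalence classes.

Characters identify the split Grothendieck ring of tilting modules with $\mathbb Z[V]$, where $V=x+x^{-1}$. The Frobenius twist is $V\mapsto V^2-2$. Now apply (G2). ∎

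Let $d,d'$ be the basis of $V$ of weights $-1,1$. Let $\Lambda=\mathbb F_2[d,d']/(d^2,d'^2)$ be the exterior Hopf algebra on $V$, with $V$ primitive. Let $\mathcal R$ be the tensor category of finite-dimensional $G$-equivariant $\Lambda$-modules.

The forgetful functor $\mathcal R\to\mathcal D$ is fully faithful. Indeed, a $\mathcal D$-map is $G$-linear by (G1), so it also commutes with the conjugate $d'$ of $d$.

Put $\mathsf A=\Lambda/(dd')$. By inspection, $H^{(r)}$ sends the first sequence in (10) to
$$0\to\mathbb F_2\xrightarrow{dd'}\Lambda\to\mathsf A\to0.\tag{12}$$

**Lemma 3.2.** *Let $X,X'$ be admissible, with $H^{(r)}X=N$ and $H^{(r)}X'=N'$ in $\mathcal R$. Then $H^{(r)}(XX')$ is naturally isomorphic in $\mathcal D$ to $N\otimes N'$.*

*Proof.* Only $r=1$ needs an argument. The natural involution $J=1+d'\otimes d$ has degree $0$ and commutes with $d\otimes1+1\otimes d$. Since $g(t)d'g(t)^{-1}=d'+td$, we have
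$$\big(g(t)\otimes g(t)\big)J=J\big(g(t)\otimes g(t)\big)(1+t\,d\otimes d).$$
By (11), $J$ is the required isomorphism. ∎

**Lemma 3.3.** *For every $Y$ occurring in a label, $YT_m$ is indecomposable.*

*Proof.* For $Y=S$ this is Lemma 3.1.

The modules $\Lambda\otimes\mathsf T(m)$ and $\mathsf A\otimes\mathsf T(m)$ both have quotient $\mathsf T(m)$ by the augmentation ideal of $\Lambda$. By Nakayama's lemma they are indecomposable in $\mathcal R$, hence in $\mathcal D$. This settles $Y=P_u$, whose only nonzero differential is $d_u$.

Let $Y=P_{i,u}$ with $i<u$. Then $H^{(u)}(YT_m)$ consists of two copies of $\mathsf T(m)$, in degrees of opposite parity, identified by $d_u$. Its endomorphism ring is the local ring $\operatorname{End}_G\mathsf T(m)$. So in any splitting of $YT_m$ into two pieces, one piece $Z$ has $H^{(u)}Z=0$. The differentials strictly between $d_i$ and $d_u$ vanish, so $H^{(i+1)}Z=0$.

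If $i=0$, this gives $Z=0$. Otherwise $H^{(i)}Z$ is a $d$-acyclic summand of
$$H^{(i)}(YT_m)=\big(\mathsf A\otimes\mathsf T(m)\big)\oplus\mathsf T(m).$$
Both terms are indecomposable with nonzero $d$-homology. Hence $H^{(i)}Z=0$. There are no earlier differentials, so $Z=0$. ∎

## 4. Proof of Theorem A(1) and A(2)

**Lemma 4.1.** *Let $\mathcal I$ be a class of spectra closed under finite wedges, summands, and smashing with $A_r$ and $B_r$. Let $\nu(X)$ count the indecomposable summands of $X$ outside $\mathcal I$. If $EP_rX\in\mathcal I$, then $\nu(A_rX)=\nu(B_rX)=\nu(X)$.*

*Proof.* By Proposition 2.2(d), any $Z$ is a summand of $A_rB_rZ$. So $Z\notin\mathcal I$ implies that $A_rZ$ and $B_rZ$ are not in $\mathcal I$. Therefore
$$\nu(X)\le\nu(A_rX)\le\nu(B_rA_rX)=\nu(X+EP_rX)=\nu(X).$$
The same argument applies to $B_rX$. ∎

Let $\mathcal I_{<u}$ consist of the finite wedges of summands of monomials of level less than $u$. It is closed under smashing with any generator, and its members have level less than $u$.

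By Lemmas 3.3 and 4.1, $Y\mathbf A^{\mathbf n}T_m$ has exactly one indecomposable summand outside $\mathcal I_{<u}$. The whole spectrum has level $u$, so this summand has level $u$. This proves A(1).

Now let $X$ be a monomial of level $u$, and work modulo $\mathcal I_{<u}$. Proposition 2.2(d) gives $A_rB_r\equiv1$ for $r<u$. For finite $u$ it also gives $P_{u,r}\equiv B_rP_{r,u}$. Together with $M_1^2=A_0P_1$, this shows that $X\equiv YX'$.

Applying Proposition 2.2(a)–(c) to each factor of $X'$ gives $YX'=Y\delta_{u-1}X'$. The choice of $Y$ ensures that (c) applies. Hence
$$X\equiv\Omega_Y(\delta_{u-1}X')\pmod{\mathcal I_{<u}}.\tag{13}$$

Given an indecomposable summand $Z$ of a monomial, choose such a monomial of least level $u$. Then $Z\notin\mathcal I_{<u}$, so $Z$ occurs on the right of (13). This proves A(2). ∎

Formula (13) also gives the first term of Theorem B.

## 5. Multiplicities at a single level

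**Lemma 5.1.** *Let $T\in R_+$ and $\mathsf T=HT$. Then $[z^k]C_j(T)$ is the class of the term in homological degree $k$ of the minimal tilting complex of $\nabla(j)\otimes\mathsf T$.*

*Proof.* We show that the minimal complexes satisfy (2). For $k=1,2$, the functor $N\mapsto V^{\otimes k}\otimes N^F$ is exact and reflects isomorphisms. By (G2) it preserves indecomposable tilting modules. So it preserves minimal complexes.

Multiplication of polynomials gives $\nabla(2b+1)\cong V\otimes\nabla(b)^F$. It also gives exact sequences
$$0\to\nabla(j-1)\to V\otimes\nabla(j)\to\nabla(j+1)\to0,\tag{14}$$
which split for even $j$ by Euler's identity. Thus
$$V\otimes\nabla(2b+2)\cong V\otimes\big(\nabla(b+1)\oplus\nabla(b)\big)^F.$$
Comparing characters gives $V^{\otimes3}\cong V\otimes(\mathbb F_2^2\oplus V)^F$. These isomorphisms prove every line of (2) except the second.

We prove the second line by induction on $b$. Let $L$ and $N$ be the minimal complexes of $\nabla(2b)$ and $\nabla(b)$. By the first line and induction, both lie in homological degrees $\ge0$, and $L_0=\mathsf T(2b)$.

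By (14) and (G4), $\nabla(2b+2)$ is represented by the cone of a chain map
$$\phi:L\to V^{\otimes2}\otimes N^F.$$
It suffices to show that $\phi$ is radical, since the cone is then minimal. The map $\phi$ is radical on summands $\mathsf T(0)$, because the target has none. This settles $b=0$.

Let $b\ge1$. All weights of $L$ are even, so each remaining indecomposable summand of a term of $L$ has the form $U=V^{\otimes2}\otimes\mathsf T(a)^F$.

Let $\Gamma$ take invariants under the first Frobenius kernel $G_1$ and untwist the result. The $G_1$-invariants of $V^{\otimes2}$ form a line. This line is the $G_1$-socle, since all $G_1$-composition factors are trivial. Hence $\Gamma U=\mathsf T(a)$ and $\Gamma(V^{\otimes2}\otimes N^F)=N$.

We claim that a map $f:U\to\mathsf T(2c)$ is radical if and only if $\Gamma f$ is radical.

- If $c=0$, then $f$ is radical and $\Gamma f=0$. Indeed, the only nonzero $G_1$-map $V^{\otimes2}\to\mathbb F_2$ is evaluation, which kills the invariant line in characteristic 2.
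- If $c>0$ and $\Gamma f$ is invertible, then $f$ is injective on the $G_1$-socle. So $f$ is injective, and it is invertible by dimension. The converse is clear.

Now $\Gamma L_0=\mathsf T(b-1)$ has no nonzero map to $\nabla(b)$, by parity of weights. So the composite $\Gamma L\to N\to\nabla(b)$ vanishes. By (G4), $\Gamma\phi$ is null-homotopic:
$$\Gamma\phi=d_N\,s+s\,\Gamma(d_L).$$
Here $d_N$ is radical, and $\Gamma(d_L|_U)$ is radical by the claim. So $\Gamma(\phi|_U)$ is radical. By the claim again, $\phi|_U$ is radical. ∎

**Proposition 5.2.** *For $r\ge1$,*
$$A_r^aB_r^bT_m=Z+P_r\,\Theta_{a,b}(T_m),$$
*where $Z$ is indecomposable of level $\infty$ and $\Theta_{a,b}(T_m)\in R_+$.*

*Proof.* Drop the index $r$.

*Step 1: reduction to powers of $A$.* Let $\mathcal P=\{PT:T\in R_+\}$. It is closed under summands by Lemma 3.3. It is closed under smashing with $E$, $A$ and $B$ by Lemma 3.1 and Proposition 2.2(a).

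By Lemma 4.1, $A^aB^bT_m$ has exactly one indecomposable summand outside $\mathcal P$, necessarily of level $\infty$. So for $T\in R_+$, the finite-level part of $A^aB^bT$ is $P\Theta'_{a,b}(T)$ for a unique $\Theta'_{a,b}(T)\in R_+$.

Duality gives $\Theta'_{a,b}=\Theta'_{b,a}$. The relation $AB=1+EP$ gives
$$\Theta'_{a+1,b+1}(T)=\Theta'_{a,b}(T)+E(1+E)^{a+b}T.$$
So $\Theta'$ satisfies (4), with $\Theta'_n=\Theta'_{n,0}$. Clearly $\Theta'_0=0$. It remains to prove (3) for $\Theta'$.

*Step 2: $\Theta'$ as a rank.* In a Krull–Schmidt category, Gaussian elimination writes any morphism $f$ as $1_Q\oplus f'$ with $f'$ radical. Put $\operatorname{rk}f=Q$. This is the largest object whose identity factors through $f$.

The maps in (10) give a complex with differentials
$$\partial^n:PA^nT\xrightarrow{\varpi\wedge1}A^{n+1}T\xrightarrow{\iota\wedge1}PA^{n+1}T\qquad(n\ge0).$$
The object $\operatorname{rk}\partial^n$ is a finite-level summand of $A^{n+1}T$. Conversely, $(*)$ shows that the identity of the summand $P\Theta'_{n+1}(T)$ factors through $\partial^n$. Hence
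$$\operatorname{rk}\partial^n=P\,\Theta'_{n+1}(T).$$

For $Q\in\mathcal P$, let $\Phi Q$ be the $\Lambda$-socle of $H^{(r)}Q$. Then $\Phi(PT_m)=\mathsf T(m)$. If $\Phi f$ is invertible, then $H^{(r)}f=Hf$ is an injection between spaces of equal dimension, so $f$ is an equivalence. Thus $\Phi$ preserves ranks, and $\operatorname{rk}\Phi\partial^n$ has class $\Theta'_{n+1}(T)$.

*Step 3: computing the rank.* By Lemma 3.2, $H^{(r)}$ carries our complex to $I^\bullet\otimes\mathsf T$, where $I^n=\Lambda\otimes\mathsf A^{\otimes n}$. The complex $I^\bullet$ is obtained by splicing the tensor products of (12) with the $\mathsf A^{\otimes n}$. Each $I^n$ is free, hence injective, over $\Lambda$. So $I^\bullet$ is a $G$-equivariant injective resolution of $\mathbb F_2$ over $\Lambda$.

Its socle $K^\bullet$ therefore has cohomology
$$H^jK^\bullet=\operatorname{Ext}^j_\Lambda(\mathbb F_2,\mathbb F_2)=S^j(V^*)\cong\nabla(j).$$
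By Proposition 2.2(a), $K^n=\Phi(PA^n)$ is the tilting module of class $(1+E)^n$.

Introduce an auxiliary $G$-stable grading in which $V\subset\Lambda$ acts with degree 1. Grade (12) so that its maps have degree 0 and $\mathbb F_2$ lies in degree 0. Then $\operatorname{Ext}^j$ lies in auxiliary degree $-j$, and $K^n$ lies in auxiliary degrees $\le-n$.

So the auxiliary degree $-j$ part $K_j^\bullet$ is a bounded tilting complex whose only cohomology is $\nabla(j)$, in degree $j$. By (G4) and Lemma 5.1, the minimal part of $K_j^\bullet\otimes\mathsf T$ has class $[z^{j-n}]C_j(T)$ in degree $n$. Summed over $j$, the contractible parts contribute $\operatorname{rk}\Phi\partial^{n-1}$ and $\operatorname{rk}\Phi\partial^n$ in degree $n$. Therefore
$$(1+E)^nT=\sum_{k\ge0}[z^k]C_{n+k}(T)+\Theta'_n(T)+\Theta'_{n+1}(T).$$
The terms with $k>n$ vanish, since $\deg_zC_j\le j/2$. This is (3). ∎

## 6. Proof of Theorem B

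The next proposition separates the levels from one another.

**Proposition 6.1.** *Let $Z$ be an indecomposable summand of some monomial, and suppose $Z$ has level at most $r<\infty$. For every monomial $X$, the multiplicities of $Z$ in $X$ and in $\delta_rX$ are equal.*

*Proof.* Fix a finite $v>r$, so $v\ge2$. Let $m_0,m_1$ be the basis of $HM_v$.

*Step 1.* Let $Y$ be a generator of level at most $r$. By Lemma 2.1 and duality, $2^v1_Y=0$. So the inclusion $Y\to YM_v$ has a retraction $\rho$. We claim that the degree-one map $\kappa(y)=\rho_*(y\otimes m_1)$ is zero.

If $Y$ is a Moore spectrum of level $w$, then $\kappa$ commutes with $d_w$, which forces $\kappa=0$.

Otherwise $HY$ lies in degrees $-1,0,1$, and $\kappa$ commutes with $Sq_*^2$, which is an isomorphism $H_1Y\to H_{-1}Y$. For $y\in H_0Y$ we get $Sq_*^2\kappa y=0$, so $\kappa y=0$. For $y\in H_1Y$ we have $\kappa y=0$, so $\kappa Sq_*^2y=0$. Hence $\kappa=0$ in this case too.

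*Step 2.* Let $Q,Q'$ be the cones of maps $f,f':K\to L$ with $f-f'$ divisible by $2^v$. Since $2^v\mathsf i=0$ in $\pi_0M_v$, the square
$$\begin{array}{ccc}
K&\xrightarrow{\ f\ }&L\\
\downarrow&&\downarrow\\
KM_v&\xrightarrow{f'\wedge1}&LM_v
\end{array}$$
commutes, where the vertical maps are $1\wedge\mathsf i$. Complete it to a map of cofibre sequences, with third component $\psi:Q\to Q'M_v$.

Let $\lambda:HQ\to HQ'$ be the coefficient of $m_0$ in $\psi_*$. By the five lemma, $\lambda$ is an isomorphism. By Step 1, the composite
$$YQ\xrightarrow{1\wedge\psi}YQ'M_v\cong YM_vQ'\xrightarrow{\rho\wedge1}YQ'$$
induces $1\otimes\lambda$.

By Theorem A(2), $DZ$ is a retract of $W'Y$ for some such $Y$ and some $W'$. So there is also a map $DZ\wedge Q\to DZ\wedge Q'$ inducing $1\otimes\lambda$. This map is an equivalence.

*Step 3.* For any spectrum $W$,
$$[Z,QW]=[S,DZ\wedge QW],\qquad [QW,Z]=[DZ\wedge QW,S].$$
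By Step 2, $\lambda\otimes1$ matches the linear maps $HZ\to H(QW)$ induced by maps of spectra with the corresponding maps for $Q'W$. The same holds for maps $H(QW)\to HZ$.

The multiplicity of $Z$ in $QW$ is the largest $k$ for which some composite $Z^{\vee k}\to QW\to Z^{\vee k}$ is a homology isomorphism. So it equals the multiplicity of $Z$ in $Q'W$.

Replacing one parameter $v>r$ by $\infty$ changes the defining map of one factor by a multiple of $2^v$. Making these replacements one at a time proves the proposition. ∎

Now let $X$ be a monomial of level $u$. Its level $u$ part is given by (13).

Let $1\le r<u$. By Proposition 6.1, $X$ and $\delta_rX$ have the same level $r$ part. Every factor $P_{j,k}$ of $X$ has a parameter greater than $r$. So $\delta_rX$ is a sum of terms $WA_r^aB_r^bT_m$, with $W$ a monomial in the $A_k,B_k$ for $k<r$. By Proposition 5.2, such a term equals
$$WZ+WP_r\Theta_{a,b}(T_m),$$
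with $Z$ indecomposable of level $\infty$.

By Lemma 4.1 with $\mathcal I=\mathcal I_{<r}$, the spectrum $WZ$ has only one indecomposable summand of level $\ge r$. That summand has level $\infty$, so $WZ$ contributes nothing at level $r$.

The level $r$ part of the second term is $\Omega_{P_r}(W\Theta_{a,b}(T_m))$, since $A_kB_k\equiv1$ modulo $\mathcal I_{<r}$ for $k<r$. Summing over all terms gives $\Omega_{P_r}(\theta_r\delta_rX)$. This proves Theorem B. ∎

## 7. Proofs of Theorem A(3) and Corollary C

**Proof of Theorem A(3).** Let $\chi_r(X)\in\mathbb Z[x^{\pm1}]$ be the Poincaré polynomial of $H^{(r)}X$. It is determined by the integral homology. Say that $f$ is *centred at $c$* if $f(x)=x^{2c}f(x^{-1})$.

Fix a label, with $Y=P_{i,u}$ or $Y=S$. In the second case put $i=\infty$. Write $X=Y\mathbf A^{\mathbf n}T_m$ and $\Omega=\Omega(Y,\mathbf n,m)$. For finite $r$ with $1\le r\le u$, put
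$$c_r=n_0+\dots+n_{r-1}+\begin{cases}0,&r\le i,\\ \tfrac12,&r>i.\end{cases}$$

For $k\ge r$, the polynomials $\chi_r(A_k)$ and $\chi_r(B_k)$ are centred at 0. For $k<r$ they equal $x$ and $x^{-1}$. The polynomial $\chi_r(Y)$ is centred at 0 for $r\le i$ and equals $1+x$ for $i<r\le u$. So $\chi_r(X)$ is centred at $c_r$.

We claim that $\chi_r(\Omega)$ is also centred at $c_r$. Fix $r$ and induct on $u\ge r$, treating $u=\infty$ last. Summands of level less than $r$ do not contribute to $\chi_r$. So it suffices to show that $\chi_r(X_w)$ is centred at $c_r$ for $r\le w<u$, where $X_w$ is the level $w$ part of $X$.

Put $\mathbf n'=(n_0,\dots,n_{w-1})$. Theorem B extends to $X$ by linearity, since $T_m$ is a polynomial in $E$. It shows that, for some $T\in R_+$,
$$X_w=\begin{cases}\Omega_{P_w}(\mathbf A^{\mathbf n'}T),&i\ge w,\\ \Omega_{P_w}\big((1+A_i)\mathbf A^{\mathbf n'}T\big),&i<w.\end{cases}$$

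If $i\ge r$, then $\chi_r$ of each summand is centred at $c_r$, by induction.

Suppose $i<r$. By Lemma 4.1, smashing an indecomposable of level $w$ with $A_i$ produces just one summand of level $\ge r$. Hence
$$\chi_r(X_w)=(1+x)\,\chi_r\big(\Omega_{P_w}(\mathbf A^{\mathbf n'}T)\big).$$
The second factor is centred at $c_r-\frac12$ by induction. This proves the claim.

The homology of $\Omega$ determines $u$. Since $\chi_r(\Omega)\ne0$ for $r\le u$, it also determines every $c_r$. When $u$ is finite, $i$ is the number of integers among $c_1,\dots,c_u$. The numbers $\lfloor c_r\rfloor$ determine $\mathbf n$. Finally, $\chi_r(\Omega)=\chi_r(X)$ for $r=u$, or for large $r$ when $u=\infty$, and this determines $m$. ∎

**Proof of Corollary C.** From (2) and (3),
$$\Theta_1=0,\qquad \Theta_2(1)=0,\qquad \Theta_2(T_m)=T_m\ \ (m\ge1),\qquad \Theta_3(1)=2E.$$
A nonzero summand of finite level stays nonzero and of finite level after smashing with $A_r$. Together with (4), this gives
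$$\Theta_{a,b}(T_m)=0\iff a+b\le1,\ \text{ or }\ \{a,b\}=\{0,2\}\text{ and }m=0.\tag{15}$$

The first term of Theorem B is never zero. It is indecomposable exactly when $\delta_{u-1}X'$ reduces to a single term $\mathbf A^{\mathbf n}T_m$. Every substitution (1) produces at least two terms, and $E^2=T_2$, $E^3=T_3+2T_1$. So this happens exactly when conditions 1 and 2 hold.

Assume these two conditions, and let $1\le r<u$. Let $a$ and $b$ count the entries $A_r$ and $B_r$ of $L$. Then $\delta_rX=WgT$, where:

- $W$ is a nonzero polynomial with nonnegative coefficients in the variables of index less than $r$;
- $g$ is $A_r^aB_r^b$, or the sum of this monomial and a divisor of it;
- $T\in R_+$ equals 1 if $k=0$ and $L$ has no index greater than $r$, and otherwise has positive degree in $E$.

By (15), $\theta_r\delta_rX$ vanishes for all these $r$ exactly when condition 3 holds. ∎

## 8. Proof of Theorem D

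A product $X$ of $k\ge2$ factors has cells in dimensions from $N$ to $N+2k$, for some $N\ge3k$. Since $N+2k\le2N-2$, Freudenthal's theorem shows that stable wedge decompositions of $X$ are realized by spaces. So it suffices to split the finite spectrum $X$ integrally.

Let $\Gamma$ be its stable endomorphism ring, and put
$$\mathcal M=\prod_j\operatorname{End}\big(H_j(X;\mathbb Z)/\text{torsion}\big).$$
Hats denote $-\otimes\mathbb Z_2$. The spectrum $X[\frac12]$ is a wedge of localized spheres. So the homology of $X$ has no odd torsion, and $\Gamma\to\mathcal M$ has finite kernel and finite 2-primary cokernel. If $O$ is the odd torsion ideal of $\Gamma$, it follows that
$$\Gamma/O=\hat\Gamma\times_{\hat{\mathcal M}}\mathcal M.$$

Let $e_1,\dots,e_l\in\hat\Gamma$ be the orthogonal idempotents given by Theorem B. Choose $g\in\hat{\mathcal M}$, of determinant 1 in each factor, which conjugates their images to diagonal matrices. Choose $c$ such that $2^c\hat{\mathcal M}$ lies in the image of $\hat\Gamma$.

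The maps $SL_d(\mathbb Z)\to SL_d(\mathbb Z/2^{c+1})$ are onto. So there is $g_0\in\mathcal M^\times$ with $g_0\equiv g \pmod{2^{c+1}}$. Then $g_0^{-1}g$ lifts to a unit $w\in1+2\hat\Gamma$. The idempotents $we_jw^{-1}$ have images in $\mathcal M$, so they lie in $\Gamma/O$.

The finite ideal $O$ acts trivially on integral homology. It therefore contains no nonzero idempotent, and so it is nilpotent. Hence our orthogonal idempotents lift to $\Gamma$. They split $X$ into finite spectra with the required 2-completions.

Finally, a summand of $X$ with trivial 2-completion is contractible, because its homology has no odd torsion. So the summands just constructed are indecomposable, and $X$ is indecomposable exactly when its 2-completion is. ∎

The summands of finite level are already 2-complete, so they are determined integrally. For those of level $\infty$ we assert uniqueness only after 2-completion.
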